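\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bE{\mathbb{E}}
\newcommand\bP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cI{\mathcal{I}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}

\begin{document}

\title[Stopped diffusions]{An accelerated Euler method for diffusions stopped at a boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A uniformly nondegenerate diffusion in $\bR^d$ with smooth coefficients is replaced by its Euler scheme with step $h$, or is observed only at multiples of $h$. It is stopped when it is first seen outside a smooth, possibly moving, domain. We show that the resulting error in expectations has an expansion, to any order, in powers of $h^{1/2}$. No compatibility between terminal and boundary data is needed, and the same result holds for functions of the running maximum. For such diffusions this proves a conjecture of Pag\`es on barrier and lookback functionals. As consequences, Richardson's method gives any prescribed order of accuracy, and the shifted boundary scheme of Gobet and Menozzi has error $O(h)$. The proof adapts the expansion of splitting-up errors due to Gy\"ongy and Krylov, and combines it with a finite rank approximation of the discrete evolution.
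\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the approximation of the quantity
\begin{equation}\label{J}
J=\bE\Big[\varphi(X_T)1_{\tau>T}+g(\tau,X_\tau)1_{\tau\le T}
+\int_0^{\tau\wedge T}f(t,X_t)\,dt\Big],
\end{equation}
where $X$ solves the It\^o equation
$$
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dw_t,\qquad X_0=x_0\in\bR^d,
$$
and $\tau$ is the first exit time of $(t,X_t)$ from a domain $Q=\{(t,x):\rho(t,x)>0\}$. Survival probabilities, prices of barrier options and solutions of parabolic Dirichlet problems have this form.

For an integer $n\ge1$ put
$$
h:=T/n,\qquad \delta:=\sqrt h,\qquad T_n:=\{ih:i=0,1,\dots,n\}.
$$
Let $Y_t$, $t\in T_n$, be either the Euler scheme
$$
Y_{t+h}=Y_t+b(t,Y_t)h+\sigma(t,Y_t)(w_{t+h}-w_t),\qquad Y_0=x_0,
$$
or the diffusion itself, $Y_t=X_t$. For a fixed $\theta\ge0$ let $\tau_n$ be the first $t\in T_n$ with $\rho(t,Y_t)\le\theta\delta$, and $\tau_n=\infty$ if there is none. Define
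\begin{equation}\label{Jn}
J_n=\bE\Big[\varphi(Y_T)1_{\tau_n>T}+g(\tau_n,Y_{\tau_n})1_{\tau_n\le T}
+h\sum_{t\in T_n,\ t<\tau_n\wedge T}f(t,Y_t)\Big].
\end{equation}
The standard method is $\theta=0$. It is a splitting-up method: evolution in the whole space alternates with multiplication by the indicator of the domain.

Without a boundary the error of the Euler scheme expands in powers of $h$, by the work of Talay and Tubaro \cite{TT} and Bally and Talay \cite{BT}. With a boundary the scheme misses the exits between grid points, and its error is of order $\delta$ only (see \cite{G}, \cite{GM1}). Brownian bridge corrections and special random walks restore the order $h$ (see \cite{G}, \cite{MT}).

Much more is known for one-dimensional walks with independent, identically distributed steps. Complete expansions in that case go back to Borovkov \cite{Bo}, Korolyuk \cite{Ko} and Nagaev \cite{Na}; see also \cite{JL}. For normal steps the first correction involves the constant
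\begin{equation}\label{beta}
\beta:=-\frac1\pi\int_0^\infty\log\frac{2(1-e^{-s^2/2})}{s^2}\,\frac{ds}{s^2}
=0.5826\dots
\end{equation}
of Chernoff \cite{Ch} and Siegmund \cite{Si}. Broadie, Glasserman and Kou \cite{BGK1}, \cite{BGK2} used it to correct option prices in the Black--Scholes model. Howison and Steinberg \cite{HS} found further terms in that model by formal matched asymptotics.

For variable coefficients and curved boundaries the best result we know is due to Gobet and Menozzi \cite{GM2}. They prove that $J_n-J=c_1\delta+o(\delta)$ for $\theta=0$, and that $J_n-J=o(\delta)$ for $\theta=\beta$. Two questions remain. First, Pag\`es \cite{P} conjectured on numerical evidence that for barrier and lookback functionals the error has an expansion in powers of $\delta$. Such an expansion is the hypothesis of his multi-step extrapolation method, and of its multilevel version \cite{LP}. Second, the experiments in \cite{GM2} and \cite{BA} indicate that the error for $\theta=\beta$ is $O(h)$. As far as we know, neither statement has been proved.

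We prove both for uniformly nondegenerate diffusions with smooth coefficients in smooth domains. Namely, for every $k$,
\begin{equation}\label{intro}
J_n=J+c_1\delta+c_2\delta^2+\dots+c_k\delta^k+O(\delta^{k+1}),
\end{equation}
and $c_1=0$ if $\theta=\beta$. Hence a fixed linear combination of $J_n,J_{4n},\dots,J_{4^kn}$ has error $O(n^{-(k+1)/2})$. We do not treat degenerate diffusions or domains with corners, and we do not estimate how the constants grow with $k$.

The plan of the proof comes from the paper \cite{GK} of Gy\"ongy and Krylov on splitting-up for parabolic equations in the whole space. They regard the whole scheme as one equation with a fast variable, which they remove order by order with two operations. Centering splits each fast term into a constant, passed on to the limit equation, and a corrector. Integration by parts keeps derivatives away from the fast functions. In \cite{GK} the fast variable is time divided by the step, and the correctors are periodic. Here it is $\rho/\delta$, the correctors decay, and the constants become boundary values. Correctors of this kind are the boundary layers of Vishik and Lyusternik \cite{VL}, which also appear in \cite{Ko} and \cite{HS}.

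This construction needs data that are compatible to all orders where the boundary meets $t=T$. Even the survival probability, for which $\varphi=1$ and $g=0$, violates that condition. We remove it as follows. Over a fixed time interval the discrete evolution differs by $O(\varepsilon)$ from a finite rank operator built from smooth functions supported inside $Q$. The product of these differences over $M$ consecutive intervals is $O(\varepsilon^M)$. Multiplying it out expresses $J_n$ through forward and backward problems, all of which have compatible data. A second use of Richardson's method then eliminates $\varepsilon$.

Section \ref{sec2} contains the main results, Theorems \ref{main} and \ref{acc}, and the deduction of the second from the first. Auxiliary facts are collected in Section \ref{sec3}, and Theorem \ref{main} is proved in Section \ref{sec4}. In Section \ref{sec5} we extend the results to the running maximum.

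We end with some notation. The numbers $T,K>0$ and $\kappa\in(0,1]$ are fixed. We write $D=(D_1,\dots,D_d)$ for the gradient in $x$, $D_t=\partial/\partial t$, and $\partial Q=\{\rho=0\}$. The class $C_b^\infty$ consists of the smooth functions that are bounded together with each of their derivatives. The norm in $L_2(\bR^d)$ is $\|\cdot\|$, and
$$
\omega_\lambda(x):=e^{\lambda\sqrt{1+|x|^2}},\qquad
\|\psi\|_\lambda:=\|\psi/\omega_\lambda\|,\qquad
|v|_m:=\max_{2i+|\gamma|\le m}\sup|D_t^iD^\gamma v|.
$$
Constants denoted by $N$ may depend on the data and on orders such as $k,m,M$, but never on $n$ or $\varepsilon$.

\section{Formulation of the main results. The case of exit times}\label{sec2}

\begin{assumption}[coefficients]\label{A1}
The functions $b$ and $\sigma$ belong to $C_b^\infty(\bR\times\bR^d)$, and the eigenvalues of $a:=\sigma\sigma^*$ are at least $\kappa$.
\end{assumption}

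\begin{assumption}[domain]\label{A2}
We have $\rho\in C_b^\infty(\bR\times\bR^d)$, $|\rho|+|D\rho|\ge\kappa$ everywhere, and $|\sigma^*D\rho|=1$ on $\partial Q$.
\end{assumption}

The last condition is a normalization. It is achieved by dividing $\rho$ by $(|\sigma^*D\rho|^2+\rho^2)^{1/2}$. Smooth bounded domains, half-spaces and the whole space ($\rho\equiv1$) are all allowed.

\begin{assumption}[data]\label{A3}
(i) We have $\rho(0,x_0)>0$ and $f,g\in C_b^\infty(\bR\times\bR^d)$. The function $\varphi$ is Borel and $|\varphi(x)|\le K_0e^{K|x|}$.

(ii) There is a vector field $\ell\in C_b^\infty(\bR^d)$ such that on the set $\{|\rho(T,\cdot)|<\kappa\}$ we have $\ell\cdot D\rho(T,\cdot)\ge\kappa$, the function $\varphi$ is infinitely differentiable along the integral curves of $\ell$, and $|(\ell\cdot D)^m\varphi|\le K_me^{K|x|}$ for all $m$, with some constants $K_m$.
\end{assumption}

Thus $\varphi$ has to be smooth only near the boundary, and only in one transversal direction.

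\begin{theorem}\label{main}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, let $\theta\ge0$, and let $Y$ be the Euler scheme or the diffusion itself. Then there are numbers $c_1,c_2,\dots$, independent of $n$, such that for every $k\ge0$ and all $n\ge1$
\begin{equation}\label{exp}
\Big|J_n-J-\sum_{j=1}^kc_j\delta^j\Big|\le N\delta^{k+1}.
\end{equation}
If $\theta=\beta$, then $c_1=0$, so that $|J_n-J|\le N/n$.
\end{theorem}

\begin{remark}
Let $r$ be the signed distance in $x$ to the boundary, and let $\rho=r/|\sigma^*Dr|$ near $\partial Q$. Then $\theta=\beta$ gives the scheme of \cite{GM2}. That paper needs only finitely many derivatives of the data.
\end{remark}

The proof of Theorem \ref{main} is given in Section \ref{sec4}. We first derive the acceleration result. Fix $k$ and define $b_0,\dots,b_k$ by the Vandermonde system
$$
\sum_{j=0}^kb_j=1,\qquad \sum_{j=0}^kb_j2^{-ij}=0,\quad i=1,\dots,k.
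$$
These are the weights used in \cite{GK}.

\begin{theorem}\label{acc}
Under the assumptions of Theorem \ref{main}, for all $n\geq1$,
$$
\Big|\sum_{j=0}^kb_jJ_{4^jn}-J\Big|\le Nn^{-(k+1)/2}.
$$
\end{theorem}

\begin{proof}
Replacing $n$ by $4^jn$ replaces $\delta$ by $2^{-j}\delta$. By \eqref{exp},
$$
\sum_{j=0}^kb_jJ_{4^jn}=J\sum_{j=0}^kb_j+\sum_{i=1}^kc_i\delta^i\sum_{j=0}^kb_j2^{-ij}+O(\delta^{k+1})
=J+O(\delta^{k+1}).
$$
\end{proof}

\begin{remark}
The random variable in \eqref{Jn} has bounded variance. Thus plain Monte Carlo simulation of Euler paths gives $J$ with root mean square error $\varepsilon$ in $O(\varepsilon^{-2-2/(k+1)})$ steps, for any $k$. For $\theta=\beta$ the combination $2J_{2n}-J_n$ already has error $O(n^{-3/2})$.
\end{remark}

\section{Auxiliary results}\label{sec3}

Assumptions \ref{A1} and \ref{A2} are in force from now on. Since finitely many $n$ do not affect \eqref{exp}, we take $\delta\le\delta_0$, where $\delta_0\le1$ is small and $\theta\delta_0\le\kappa/4$. We need a class of schemes that is closed under taking adjoints and inserting weights.

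\begin{definition}\label{adm}
A function $p(\delta,t,x,\xi)\ge0$ on $[-1,1]\times\bR\times\bR^d\times\bR^d$ is an \emph{admissible kernel} if

(i) it is smooth, and it and each of its derivatives is bounded by $Ne^{-|\xi|^2/N}$ for some $N$;

(ii) $p(-\delta,t,x,-\xi)=p(\delta,t,x,\xi)$;

(iii) $p(0,t,x,\cdot)$ is the centered normal density with covariance $a(t,x)$.
\end{definition}

For such a kernel set
$$
P_t\psi(x):=\int p(\delta,t,x,\xi)\psi(x+\delta\xi)\,d\xi,\qquad
Pv(t,\cdot):=P_tv(t+\delta^2,\cdot).
$$
For $v\in C_b^\infty$ the function $Pv$ is smooth and even in $\delta$. Taylor's formula gives
\begin{equation}\label{taylor}
\Big|Pv-v-\sum_{i=2}^k\delta^iL_iv\Big|\le N\delta^{k+1}|v|_{2k+2},
\qquad |L_iv|_m\le N|v|_{m+2i}.
\end{equation}
Here the $L_i$ are differential operators with coefficients in $C_b^\infty$, $L_i=0$ for odd $i$, and $L_2$ is $D_t+\frac12a^{ij}D_iD_j$ plus terms of order at most one in $x$. In particular $P1\le1+Nh$.

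Let $I_t$ be multiplication by the indicator of $\{\rho(t,\cdot)>\theta\delta\}$. For $s\le t$ in $T_n$ put $S_{t,t}:=I_t$ and
$$
S_{s,t}:=I_sP_sI_{s+h}P_{s+h}\cdots P_{t-h}I_t .
$$
Then $S_{r,s}S_{s,t}=S_{r,t}$. With all sums taken over $T_n$, define
$$
\cR f(s):=h\sum_{s\le t<T}S_{s,t}f(t),\qquad
\cR^*e(t):=h\sum_{s\le t}S_{s,t}^*e(s),
$$
$$
(e,v)_n:=h\sum_{t<T}\int e(t,x)v(t,x)\,dx.
$$
The function $v=\cR f$ is the solution of
\begin{equation}\label{scheme}
v(t)=I_t\big(Pv(t)+hf(t)\big),\quad t<T,\qquad v(T)=0.
\end{equation}

\begin{lemma}\label{kernels}
(i) For both choices of $Y$ the one-step transition operators are given by an admissible kernel.

(ii) If $p$ is admissible, then so is the kernel of $\psi\mapsto\omega_\lambda^{-1}P_t(\omega_\lambda\psi)$, for any $\lambda\in\bR$. The kernel of $P^*_{T-t-h}$ is admissible for the matrix $a(T-t,x)$.
\end{lemma}

\begin{proof}
The kernels in (ii) are
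$$
p(\delta,t,x,\xi)\frac{\omega_\lambda(x+\delta\xi)}{\omega_\lambda(x)}
\qquad\text{and}\qquad p(\delta,T-t-\delta^2,x+\delta\xi,-\xi).
$$
The kernel of the Euler scheme is the normal density with mean $\delta b(t,x)$ and covariance $a(t,x)$. In these three cases Definition \ref{adm} is checked by differentiation.

For the diffusion, by Brownian scaling, $p$ is the density of $\xi_1$, where $\xi_0=0$ and
$$
d\xi_s=\delta b(t+\delta^2s,x+\delta\xi_s)\,ds+\sigma(t+\delta^2s,x+\delta\xi_s)\,dw_s.
$$
This equation makes sense for $|\delta|\le1$. Property (iii) is clear, and (ii) follows on replacing $w$ by $-w$. For (i) we use standard facts of Malliavin calculus (see \cite{KS} and \cite[Ch.~2]{Nu}). The variable $\xi_1$ and its derivatives in $(\delta,t,x)$ are bounded in every Malliavin--Sobolev norm, and the inverse Malliavin matrix of $\xi_1$ has bounded moments, uniformly in $(\delta,t,x)$. The integration by parts formula therefore gives, for any derivative $\partial^\alpha$ in $(\delta,t,x)$, any multi-index $\gamma$ and $G\in C_0^\infty$,
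$$
|\partial^\alpha\bE (D^\gamma G)(\xi_1)|\le N\big(\bE G^2(\xi_1)\big)^{1/2}.
$$
Since $b$ and $\sigma$ are bounded, $\xi_1$ has Gaussian tails. So every derivative of its law is a measure whose variation on the unit ball around $\xi$ is at most $Ne^{-|\xi|^2/N}$. Sobolev's embedding theorem now gives (i).
\end{proof}

Thus $\cR^*$ becomes an operator of the type $\cR$ after the change $t\mapsto T-t$, when it acts on functions vanishing at $t=0$.

\begin{lemma}\label{energy}
Let $p$ be admissible, $t\in T_n$, and $v(s)=S_{s,t}\psi$. Then $\|v(s)\|_\lambda\le N\|\psi\|_\lambda$ for each $\lambda$, and for all $y\in\bR^d$
\begin{equation}\label{shift}
h\sum_{0<s\le t}\|v(s,\cdot+y)-v(s)\|^2\le N(|y|^2+h)\|\psi\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Omitting the arguments $\delta,s,x$ of $p$, we have
$$
(P_su)^2=P_s1\cdot P_s(u^2)-\frac12\iint p(\xi)p(\xi')
\big(u(x+\delta\xi)-u(x+\delta\xi')\big)^2d\xi\,d\xi'.
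$$
Both $P_s1$ and $P_s^*1$ are at most $1+Nh$, and $p\ge1/N$ for $|\xi|\le1$ if $\delta_0$ is small. We keep only $|\xi|,|\xi'|\le1$ in the double integral, integrate in $x$ and use Plancherel's identity. This gives
$$
\|P_su\|^2+\frac1N\int\min(h|\xi|^2,1)|\hat u(\xi)|^2d\xi\le(1+Nh)\|u\|^2.
$$
Take $u=v(s+h)$ and note that $\|v(s)\|\le\|P_su\|$. The first assertion for $\lambda=0$ follows, and for other $\lambda$ we use Lemma \ref{kernels} (ii). Summing over $s$ and using
$h|e^{i\xi\cdot y}-1|^2\le(|y|^2+4h)\min(h|\xi|^2,1)$, we get \eqref{shift}.
\end{proof}

The next lemma provides the centering operation. Its proof is the classical Wiener--Hopf factorization (see \cite{Kr}). Let $\gamma$ be the standard normal density, and
$$
\Gamma V(z):=\int_0^\infty\gamma(z-y)V(y)\,dy,\qquad z\ge0.
$$

\begin{lemma}\label{WH}
(i) Let $H$ be continuous on $[0,\infty)$ and decay faster than any power. Then $(1-\Gamma)V=H$ has a unique bounded solution. It is continuous and has the form $V=c(H)+\cQ H$, where $c(H)$ is a constant and, for all $m\geq0$,
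$$
|c(H)|+\sup(1+z)^m|\cQ H|\le N\sup(1+z)^{m+3}|H|.
$$

(ii) There is a function $V_0$ with $V_0=\Gamma V_0$ such that $V_0(z)-z-\beta$ is bounded and tends to zero as $z\to\infty$.
\end{lemma}

\begin{proof}
If $V=\Gamma V$ is bounded, then $|V|\le\sup|V|\,\Gamma^j1\to0$, because a symmetric normal random walk leaves the half-line almost surely. This proves uniqueness.

The function $\Psi(s):=(1-e^{-s^2/2})(1+s^2)/s^2$ is entire, even and positive on $\bR$. It is $1+O(|s|^{-2})$ at infinity in horizontal strips. Hence $\log\Psi$ is analytic and $O(|s|^{-2})$ in some such strip, and $\log\Psi(s)=\int e^{isz}q(z)\,dz$ for a real even function $q$ with $|q(z)|\le Ne^{-|z|/N}$.

Let $1_+$ be the indicator of $[0,\infty)$, let $\mathbf 1$ be the unit mass at zero, and let $\exp_*$ be the convolution exponential. Define measures on $[0,\infty)$ by
$$
E_+:=(\mathbf 1-e^{-z}1_+)*\exp_*(q1_+),\quad
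\nu:=\exp_*(-q1_+),\quad M_+:=(\mathbf 1+1_+)*\nu,
$$
and let $E_-$ be the reflection of $E_+$. The measures $E_\pm$ and $\nu$ have an exponential moment. Direct computation gives $E_+*M_+=\mathbf 1$, and comparing Fourier transforms gives $E_-*E_+=\mathbf 1-\gamma$. With $m_0:=\nu([0,\infty))>0$ we can write
$$
M_+(dy)=m_0\,dy+\nu'(dy),\qquad \nu'(dy):=\nu(dy)-\nu((y,\infty))\,dy,
$$
and $\nu'$ also has an exponential moment.

Put $G(z):=1_+(z)\int H(z+y)\,M_+(dy)$ and $V:=M_+*G$. Then $V=0$ for $z<0$. For $z\ge0$,
$$
(1-\Gamma)V(z)=E_-*G(z)=\iint H(z+y+y')\,M_+(dy')E_+(dy)=H(z).
$$
If $|H|\le(1+z)^{-m-3}$, then $|G|\le N(1+z)^{-m-2}$. Now (i) follows from
$$
V(z)=m_0\int_0^\infty G-m_0\int_z^\infty G+\nu'*G(z),
$$
with continuity coming from $V=H+\Gamma V$.

For (ii) take $V_0:=m_0^{-1}M_+*1_+$. On $[0,\infty)$ we have $(1-\Gamma)V_0=E_-*1_+=0$, since $E_-$ has total mass zero. The function $V_0(z)-z=m_0^{-1}\nu'([0,z])$ is bounded, and its limit is
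$$
1-\frac1{m_0}\int y\,\nu(dy)=1+\int_0^\infty yq(y)\,dy
=1-\frac1\pi\int_0^\infty\log\frac{\Psi(s)}{\Psi(0)}\,\frac{ds}{s^2}.
$$
Here we used $|y|=\frac2\pi\int_0^\infty(1-\cos sy)s^{-2}ds$. Since $\Psi(0)=1/2$ and $\int_0^\infty s^{-2}\log(1+s^2)\,ds=\pi$, the limit is \eqref{beta}.
\end{proof}

Let $\cA$ be the set of $u\in C_b^\infty([0,\infty)\times\bR^d)$ that vanish for $t\ge T$. Let $\cB$ be the set of functions $U(t,x,z)$, $z\ge0$, with the following properties: $U(\cdot,\cdot,z)\in\cA$; $U=0$ where $|\rho|\ge\kappa/2$; all derivatives in $(t,x)$ are continuous in $(t,x,z)$; and
$$
|U|_m:=\sup_{z\geq0}(1+z)^m|U(\cdot,\cdot,z)|_m<\infty\quad\text{for all }m.
$$
We write $|u,U|_m=|u|_m+|U|_m$. Lemma \ref{WH}, applied for each $(t,x)$, gives linear maps $c:\cB\to\cA$ and $\cQ:\cB\to\cB$ with
\begin{equation}\label{cell}
|c(H),\cQ H|_m\le N|H|_{m+3}.
\end{equation}

Fix a smooth function $\chi$ on $\bR$ that equals $1$ on $[-\kappa/4,\kappa/4]$ and vanishes outside $(-\kappa/2,\kappa/2)$. Fix also a vector field $\ell_0(t,x)$ in $C_b^\infty$ that equals $D\rho/|D\rho|^2$ where $|\rho|\le\kappa/2$. If $H\in\cB$ vanishes on $\partial Q$, then $H/\rho$ is the mean of $\ell_0\cdot DH$ over the integral curve of $\ell_0(t,\cdot)$ that joins $x$ to the boundary. Hence
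\begin{equation}\label{div}
H/\rho\in\cB,\qquad |(z+\theta)H/\rho|_m\le N|H|_{m+1}.
\end{equation}

\begin{lemma}\label{PDE}
For $F,G\in\cA$ there is $u\in\cA$ such that $L_2u=F$ in $Q$, $u=G$ on $\partial Q$, and
$$
|u|_m\le N(|F|_{m+4}+|G|_{m+4})\quad\text{for all }m.
$$
It depends linearly on $F|_Q$ and $G|_{\partial Q}$.
\end{lemma}

\begin{proof}
The flow of $\dot x=-\ell_0D_t\rho$ preserves $\rho$ near $\partial Q$. It turns $Q\cap\{0\le t\le T+1\}$ into a cylinder over a uniformly smooth open set. We use the Schauder theorem \cite[Ch.~IV, Theorems 5.1 and 5.2]{LSU}: for compatible data and noninteger $l>0$, the problem with zero terminal value has a unique solution in the parabolic H\"older space of order $l+2$, and its norm is bounded by the norms of $F$ and $G$ of orders $l$ and $l+2$. Our data vanish for $t\ge T$. Hence they are compatible at $t=T+1$, and $u=0$ for $t\ge T$. Take $l=m+1/2$. Finally, extend $u$ across $\partial Q$ along $\ell_0$ by Seeley's operator \cite{Se}, which is linear and bounded in all the norms $|\cdot|_m$ simultaneously.
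\end{proof}

For $u\in\cA$ and $U\in\cB$ define
$$
[u,U](t,x):=1_{z>0}\big(u(t,x)+U(t,x,z)\big),\qquad z=\frac{\rho(t,x)}\delta-\theta.
$$
This function jumps at $z=0$. Integration by parts nevertheless lets us expand one step of the scheme.

\begin{lemma}\label{step}
There are linear maps $\cM_i:\cA\times\cB\to\cB$, $i\ge0$, independent of $\delta$, such that $|\cM_i(u,U)|_m\le N|u,U|_{m+2i}$ and, wherever $z=\rho/\delta-\theta>0$,
\begin{equation}\label{onestep}
\Big|(1-P)[u,U]+\sum_{i=2}^k\delta^iL_iu-\sum_{i=0}^k\delta^i\cM_i(u,U)\Big|
\le N\delta^{k+1}|u,U|_{2k+2}.
\end{equation}
For $(t,x)\in\partial Q$ we have $\cM_0(u,U)=(1-\Gamma)(u+U)$.
\end{lemma}

\begin{proof}
Put $W(t,x,z):=U1_{z>0}-\chi(\rho)u1_{z\le0}$ for $z\in\bR$. Then
$$
[u,U]=u+W-(1-\chi(\rho))u1_{z\le0}.
$$
The last term vanishes unless $\rho<-\kappa/4$. By the Gaussian bound on $p$, its image under $P$ is at most $N\delta^{k+1}|u|_0$ in $Q$. The term $u$ is handled by \eqref{taylor}.

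To treat $W$, set
$$
\Delta(\delta,t,x,\xi):=\int_0^1(2s\delta D_t\rho+\xi\cdot D\rho)(t+s^2\delta^2,x+s\delta\xi)\,ds.
$$
Then $\delta\Delta=\rho(t+\delta^2,x+\delta\xi)-\rho(t,x)$ and $|\Delta|\le N(1+|\xi|)$. All derivatives of $\Delta$ grow at most polynomially in $\xi$. For $q$ satisfying (i) of Definition \ref{adm}, and with $z$ an independent variable, let
$$
\cK[q,W](\delta,t,x,z):=\int q(\delta,t,x,\xi)\,W(t+\delta^2,x+\delta\xi,z+\Delta)\,d\xi.
$$
Thus $PW$ is $\cK[p,W]$ evaluated at $z=\rho/\delta-\theta$.

We claim that a first derivative of $\cK[q,W]$ in $\delta$, $t$ or $x$ is a finite sum of terms $\cK[q',W']$. Here $q'$ again satisfies (i), $W'$ is one of $W$, $D_jW$, $D_tW$, and $D_tW$ does not occur for derivatives in $x$.

Suppose first that $W$ is smooth in $z$. The chain rule gives terms of the required form and one term $\cK[q',W_z]$. Now $D_\xi\Delta=D\rho(t+\delta^2,x+\delta\xi)$, and $\ell_0\cdot D\rho=1$ on the support of $W$. Therefore
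$$
W_z=\ell_0\cdot D_\xi\big[W(t+\delta^2,x+\delta\xi,z+\Delta)\big]-\delta\,\ell_0\cdot DW,
$$
where all functions are taken at the shifted arguments. Integration by parts in $\xi$ proves the claim. For our $W$ we mollify in $z$ and pass to the limit by dominated convergence. This is legitimate because $D_\xi\Delta\ne0$ on the support of the integrand, so that $z+\Delta=0$ only on a null set there. For the same reason all these integrals are continuous.

For $z\ge0$ we have $1+z\le N(1+|\xi|)(1+(z+\Delta)^+)$. Iterating the claim, we get $|\partial_\delta^i\cK[p,W]|_m\le N|u,U|_{m+2i}$, uniformly in $\delta$. Taylor's formula in $\delta$ yields \eqref{onestep} with
$$
\cM_0:=U-\cK[p,W]\big|_{\delta=0},\qquad
\cM_i:=-\frac1{i!}\,\partial_\delta^i\cK[p,W]\big|_{\delta=0},\quad i\ge1.
$$
These functions vanish if $t\ge T$ or $|\rho|\ge\kappa/2$, since $W$ does. On $\partial Q$ the variable $\xi\cdot D\rho$ is standard normal under $p(0,t,x,\cdot)$. So there $\cM_0=U-\Gamma U+u(1-\Gamma1)$.
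\end{proof}

\begin{lemma}\label{integral}
Let $u\in\cA$, $U\in\cB$ and $\Phi(\delta,t):=\int[u,U](t,x)\psi(t,x)\omega_{-K-1}(x)\,dx$.

(i) Fix $t$, and let $\psi(t,\cdot)$ satisfy the conditions on $\varphi$ in Assumption \ref{A3}, with $\rho(t,\cdot)$ in place of $\rho(T,\cdot)$. Then $\Phi$ extends to a smooth function of $\delta\in[0,\delta_0]$, and $|\partial_\delta^m\Phi|\le N|u,U|_{2m+4}$.

(ii) If $\psi\in C_b^\infty$, then $\Phi$ is smooth in $(\delta,t)$, and its derivatives of order $m$ are bounded by $N|u,U|_{2m+4}|\psi|_{2m+4}$.

In both cases $\Phi(0,t)=0$ if $u=0$. Also, $\partial_\delta\Phi(0,t)=0$ if $U=0$ and $u=0$ on $\partial Q$.
\end{lemma}

\begin{proof}
In case (i) divide $\ell$ by $\ell\cdot D\rho$, and in case (ii) take $\ell=\ell_0$. For a function $G$ supported in $\{|\rho|\le\kappa/2\}$ put
$$
\overline G(r):=\int_{\rho(t,\cdot)=r}G\,|D\rho|^{-1}dS.
$$
Suppose that $G$ and its derivatives along $\ell$ are $O(e^{-|x|})$. The flow of $\ell$ carries level sets to level sets, so $\overline G$ is continuous. By the coarea formula, $\int GF(\rho)\,dx=\int\overline GF\,dr$ for test functions $F$. Integrating by parts in this identity gives
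$$
\partial_r\overline G=\overline{\operatorname{div}(G\ell)},\qquad
\sup|\overline G|\le\int|\operatorname{div}(G\ell)|\,dx.
$$
If $G$ is also smooth in $t$, differentiating the identity gives
\begin{equation}\label{tder}
D_t\overline G=\overline{D_tG}-\partial_r\overline{GD_t\rho}.
\end{equation}
Let $\tilde\psi=\psi\omega_{-K-1}$, $G_1=\chi(\rho)u\tilde\psi$ and $G_2=U\tilde\psi$, where $z$ is a parameter in $G_2$. By the coarea formula again,
$$
\Phi=\int_{\rho>0}(1-\chi(\rho))u\tilde\psi\,dx+\int_{\theta\delta}^\infty\overline{G_1}(r)\,dr
+\delta\int_0^\infty\overline{G_2}\big(\delta(z+\theta),z\big)\,dz.
$$
All the assertions follow by differentiating this formula. For the last one note that $\overline{G_1}(0)=0$ if $u=0$ on $\partial Q$.
\end{proof}

The last lemma uses Richardson's nodes to recognize an expansion. The dyadic argument is that of Campanato \cite{Ca}.

\begin{lemma}\label{rich}
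Let $(a_n)$ be a sequence of numbers and $\delta=\sqrt{T/n}$. Suppose that for every integer $l\ge2$ there are $k$ and $N$ with the following property: for each small $r>0$ there is a polynomial $\Pi_r$ of degree at most $k$ such that
$$
|a_n-\Pi_r(\delta)|\le Nr^{l+d}\delta^{-d}\quad\text{whenever }\delta\le r.
$$
Then there are numbers $c_j$ such that $a_n=\sum_{j=0}^mc_j\delta^j+O(\delta^{m+1})$ for every $m$. If all the $\Pi_r$ have no linear term, then $c_1=0$.
\end{lemma}

\begin{proof}
The number $r_i:=2^{-i}\sqrt T$ is the value of $\delta$ for $n=4^i$. For large $i$ let $c_{ij}$ be the coefficients of $\Pi_{r_i}$. The polynomial $\Pi_{r_{i+1}}-\Pi_{r_i}$ is bounded by $Nr_i^l$ at the $k+1$ points $r_{i+1},\dots,r_{i+k+1}$. Inverting the Vandermonde matrix, we get
$$
|c_{i+1,j}-c_{ij}|\le Nr_i^{l-j}.
$$
For $j<l$ the $c_{ij}$ therefore converge to some $c_j$, with $|c_{ij}-c_j|\le Nr_i^{l-j}$. For $j\ge l$ we have $|c_{ij}|\le Nir_i^{l-j}$. Choosing $i$ with $r_{i+1}<\delta\le r_i$ gives
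$$
a_n=\sum_{j<l}c_j\delta^j+O(\delta^l|\log\delta|).
$$
This relation determines the $c_j$, so they do not depend on $l$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

We begin with free terms in $\cA$, which are compatible to all orders.

\begin{proposition}\label{core}
Let $p$ be admissible and $f\in\cA$. There are $u_j\in\cA$ and $U_j\in\cB$, independent of $n$, such that for all $j,k,m\ge0$
\begin{equation}\label{coef}
|u_j,U_j|_m\le N|f|_{m+10(j+1)},
\end{equation}
\begin{equation}\label{rem}
\Big|\cR f-\sum_{j=0}^k\delta^j[u_j,U_j]\Big|\le N\delta^{k+1}|f|_{32(k+1)}
\quad\text{on }T_n\times\bR^d,
\end{equation}
with $N$ independent of $f$. Moreover, $U_0=0$ and $u_0=0$ on $\partial Q$. If $\theta=\beta$, then $u_1=0$.
\end{proposition}

\begin{proof}
Put $R_{-1}:=0$. Suppose that $u_i,U_i,R_i$ are defined for $i<j$, and that $R_{j-1}\in\cB$ vanishes on $\partial Q$. Set
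$$
H_j:=\sum_{i=1}^j\cM_i(u_{j-i},U_{j-i})+(z+\theta)R_{j-1}/\rho,\qquad U_j:=-\cQ H_j.
$$
Let $u_j$ be the solution, given by Lemma \ref{PDE}, of
\begin{equation}\label{outer}
L_2u_j=-1_{j=0}f-\sum_{i=3}^{j+2}L_iu_{j+2-i}\ \text{ in }Q,\qquad
u_j=-c(H_j)\ \text{ on }\partial Q.
\end{equation}
Finally put $R_j:=\cM_0(u_j,U_j)+H_j$. By Lemmas \ref{WH} and \ref{step}, $R_j=0$ on $\partial Q$, so the recursion continues.

Assume that \eqref{coef} and the same bound for $R_i$ hold for indices below $j$. By Lemma \ref{step} and \eqref{div}, $|H_j|_m\le N|f|_{m+10j+2}$. The right side of the equation in \eqref{outer} has norm at most $N|f|_{m+10j+6}$. Now \eqref{cell} and Lemma \ref{PDE} give both bounds for $j$. This proves \eqref{coef}.

Let $l=k+2$ and $v=\sum_{j\le l}\delta^j[u_j,U_j]$. Apply \eqref{onestep} to the $j$th term, with $l-j$ in place of $k$, and use \eqref{outer}. Where $z>0$ we obtain
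$$
(1-P)v=hf+\sum_{j=0}^l\delta^j\big(R_j-(z+\theta)R_{j-1}/\rho\big)
+O\big(\delta^{l+1}|f|_{10l+12}\big).
$$
Since $\delta(z+\theta)=\rho$, the sum telescopes to $\delta^lR_l=\delta^{l+1}(z+\theta)R_l/\rho$, which can be included in the remainder. Also $v=0$ where $z\le0$ or $t=T$. Compare this with \eqref{scheme}. As $P$ is positive and $P1\le1+Nh$, summation over the $n$ steps gives
$$
|\cR f-v|\le N\delta^{l-1}|f|_{10l+12}.
$$
Dropping the last two terms of $v$, we get \eqref{rem}.

Since $H_0=0$, we have $U_0=0$ and $u_0=0$ on $\partial Q$. Write $\chi(\rho)u_0=\rho\tilde u$, and let $Z$ be a standard normal variable. For the pair $(u_0,0)$, the function $W$ in the proof of Lemma \ref{step} is $-\rho\tilde u1_{z\le0}$. If $(t,x)\in\partial Q$, then $\rho(t+\delta^2,x+\delta\xi)=\delta\Delta$. Hence on $\partial Q$
$$
R_0/\rho=\tilde u\,\bP(z+Z\le0),\qquad \cM_1(u_0,0)=\tilde u\,\bE Z1_{z+Z\le0},
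$$
and so
$$
H_1=\tilde u\,\bE(z+\theta+Z)1_{z+Z\le0}=\tilde u\,(1-\Gamma)(z+\theta-V_0).
$$
By Lemma \ref{WH}, $u_1=-c(H_1)=(\beta-\theta)\tilde u$ on $\partial Q$. Since $L_3=0$, we conclude that $u_1=0$ if $\theta=\beta$.
\end{proof}

Next we approximate the discrete evolution by operators of finite rank. Put $B_0:=d+3$.

\begin{proposition}\label{rank}
Let $p$ be admissible, $\lambda\in\bR$, $\nu\in(0,1]$, and let $\Sigma\subset(0,T)$ be a closed interval of positive length. There is a constant $C$ such that for every small $\varepsilon$ one can find at most $\varepsilon^{-C}$ pairs of smooth functions $(e_\alpha,f_\alpha)$ with the following properties.

(i) They depend only on $Q,\Sigma,\lambda,\nu,\varepsilon$. They vanish unless $\operatorname{dist}(t,\Sigma)\le\varepsilon$ and $|x|\le2\nu^{-1}|\log\varepsilon|$, and
\begin{equation}\label{bumps}
|e_\alpha|_m+|f_\alpha|_m\le N\varepsilon^{-C-B_0m}\quad\text{for all }m.
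\end{equation}

(ii) Let $\delta\le\varepsilon^{B_0}$. Let $s,t\in T_n$ be such that $(s,t)$ contains the closed $\varepsilon$-neighborhood of $\Sigma$. Then the operator
$$
F\psi:=\sum_\alpha(e_\alpha,S_{\cdot,t}\psi)_n\,\cR f_\alpha(s)
$$
satisfies $\|(S_{s,t}-F)\psi\|_{\lambda+\nu}\le N\varepsilon\|\psi\|_\lambda$.
\end{proposition}

\begin{proof}
Choose a smooth $\zeta\ge0$ supported in $\Sigma$ with $\int\zeta=1$. Choose a smooth $\eta\ge0$ supported in $(-1,1)$ with $\sum_{j\in\bZ}\eta(\cdot-j)=1$; then $\int\eta=1$. For $\alpha\in\bZ^{1+d}$ put
$$
\eta'_\alpha(x):=\prod_{i=1}^d\eta(x^i/\varepsilon-\alpha_i),\qquad
\eta_\alpha(r,x):=\eta(r/\varepsilon^{B_0}-\alpha_0)\,\eta'_\alpha(x).
$$
Let $Q_\alpha$ be the closed box on which all the arguments of $\eta$ lie in $[-1,1]$. Let $\cI$ be the set of those $\alpha$ for which $Q_\alpha$ meets $\Sigma\times\{|x|\le\nu^{-1}|\log\varepsilon|\}$ and lies at distance at least $\varepsilon$ from the complement of $Q$. By Assumption \ref{A2}, $\rho\ge\varepsilon/N>\theta\delta$ on these boxes. For $\alpha\in\cI$ define
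$$
e_\alpha:=\varepsilon^{-B_0-d}\eta_\alpha/\omega_\lambda,\qquad
f_\alpha:=\zeta\omega_\lambda\eta_\alpha.
$$
Property (i) and the bound on the number of pairs are clear.

To prove (ii), let $\|\psi\|_\lambda=1$ and $v(r):=\omega_\lambda^{-1}S_{r,t}\psi$. By Lemma \ref{kernels}, $v$ evolves according to an admissible kernel, whose operators we call $\tilde P_r$. So Lemma \ref{energy} applies to $v$. Put
$$
v_\alpha:=\varepsilon^{-B_0-d}(\eta_\alpha,v)_n,\qquad
\Lambda v:=\sum_{\alpha\in\cI}v_\alpha\eta_\alpha.
$$
Then $F\psi=\cR(\zeta\omega_\lambda\Lambda v)(s)$, while
$$
\cR(\zeta\omega_\lambda v)(s)=h\sum_r\zeta(r)S_{s,t}\psi=(1+O(h))S_{s,t}\psi.
$$
The operators $S_{s,r}$ are bounded in $\|\cdot\|_{\lambda+\nu}$. Therefore it suffices to show that
\begin{equation}\label{need}
h\sum_{r\in\Sigma\cap T_n}\|v(r)-\Lambda v(r)\|_\nu^2\le N\varepsilon^2.
\end{equation}

Let $\alpha\in\cI$ and $m_\alpha(r):=\varepsilon^{-d}\int v(r)\eta'_\alpha\,dx$, so that $|m_\alpha|\le N\varepsilon^{-d/2}$. Taylor's formula of second order in $\delta$ gives
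$$
\|\tilde P_r^*\eta_\alpha'-\eta'_\alpha\|\le Nh\sum_{|\gamma|\le2}\|D^\gamma\eta'_\alpha\|\le Nh\varepsilon^{d/2-2}.
$$
For $r$ in the time range of $Q_\alpha$ we have $I_r\eta'_\alpha=\eta'_\alpha$, and hence
$$
|m_\alpha(r)-m_\alpha(r+h)|
=\varepsilon^{-d}\Big|\int v(r+h)(\tilde P_r^*\eta'_\alpha-\eta'_\alpha)\,dx\Big|
\le Nh\varepsilon^{-d/2-2}.
$$
The number $v_\alpha$ is a combination of these $m_\alpha(r)$ with nonnegative weights, whose sum is $1+O(h\varepsilon^{-B_0})$. As $h\le\varepsilon^{2B_0}$, on this time range
\begin{equation}\label{time}
|v_\alpha-m_\alpha(r)|\le N\varepsilon^{B_0-d/2-2}\le N\varepsilon.
\end{equation}

For a large constant $N_0$ define
$$
\Omega^2(r,x):=\varepsilon^{-d}\int_{|y|\le N_0\varepsilon}|v(r,x+y)-v(r,x)|^2dy.
$$
By \eqref{shift}, $h\sum_{0<r\le t}\|\Omega(r)\|^2\le N\varepsilon^2$. On $Q_\alpha$ we have $|v-m_\alpha|\le N\Omega$. Together with \eqref{time} this gives
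$$
|v-\Lambda v|\le N\varepsilon+N\Omega+|v|\sum_{\alpha\notin\cI}\eta_\alpha.
$$
Let $r\in\Sigma$, and suppose that the last term is not zero at $(r,x)$. Then either $\omega_{-\nu}(x)\le\varepsilon$, or $0<\rho(r,x)\le N\varepsilon$. In the second case $|D\rho(r,x)|\ge\kappa/2$. So, for large $N_0$, the ball of radius $N_0\varepsilon$ around $x$ contains a ball of radius $\varepsilon$ on which $\rho(r,\cdot)<0$. There $v(r)=0$, whence $|v(r,x)|\le N\Omega(r,x)$. In all cases
$$
\omega_{-\nu}|v-\Lambda v|\le N\varepsilon\omega_{-\nu}+N\Omega+\varepsilon|v|,
$$
and \eqref{need} follows.
\end{proof}

We have to follow the dependence of our expansions on $\varepsilon$. Let $B\ge B_0$ be a constant, to be fixed below. We call a quantity $q(\varepsilon,\delta)$ \emph{regular} if there are a constant $C$ and numbers $q_j(\varepsilon)$ such that, for every $k\ge0$, small $\varepsilon$ and $\delta\le\varepsilon^B$,
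\begin{equation}\label{reg}
|q_k|\le N\varepsilon^{-C-Bk},\qquad
\Big|q-\sum_{j=0}^kq_j\delta^j\Big|\le N\varepsilon^{-C}(\delta\varepsilon^{-B})^{k+1}.
\end{equation}
If $\theta=\beta$ we also require $q_1=0$. It is essential that $C$ does not depend on $k$. Finite products of regular quantities are regular. So are sums of at most $\varepsilon^{-C}$ quantities that are regular with common constants.

Let $f\in C_b^\infty$ vanish for $t\le T/2$, let $\varphi$ satisfy Assumption \ref{A3}, and put
$$
V(t):=S_{t,T}\varphi+\cR f(t).
$$

\begin{lemma}\label{blocks}
One can choose $B$, depending only on $d$, such that for any functions $e_\alpha$ and $f_{\alpha'}$ provided by Proposition \ref{rank} the quantities
$$
\cR f_{\alpha'}(0,x_0),\qquad (e_\alpha,\cR f_{\alpha'})_n,\qquad (e_\alpha,V)_n
$$
are regular, with constants independent of $\alpha$ and $\alpha'$.
\end{lemma}

\begin{proof}
For the first quantity use Proposition \ref{core}. At $(0,x_0)$ we have $z\ge1/(N\delta)$, so $\delta^j|U_j|\le N\delta^{k+1}|U_j|_{k+1-j}$. The coefficients are thus $u_j(0,x_0)$.

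For the other two, write
$$
(e_\alpha,\cR f_{\alpha'})_n=(\cR^*e_\alpha,f_{\alpha'})_n,\qquad
(e_\alpha,V)_n=\int\cR^*e_\alpha(T)\varphi\,dx+(\cR^*e_\alpha,f)_n.
$$
The function $e_\alpha$ vanishes for $t\le0$. By Lemma \ref{kernels}, after reversing time we may apply Proposition \ref{core} to $\omega_{K+1}\cR^*e_\alpha$. The free term is $\omega_{K+1}e_\alpha$, and it satisfies \eqref{bumps} with a larger $C$. Insert the expansion \eqref{rem} into the integrals in $x$. The remainder is integrable thanks to the factor $\omega_{-K-1}$. The $j$th term becomes $\delta^j\Phi_j(\delta,t)$, with $\Phi_j$ as in Lemma \ref{integral}. We expand the sums over $t$ in powers of $h=\delta^2$ by the Euler--Maclaurin formula, and then use Taylor's formula in $\delta$.

If $\theta=\beta$, no linear term appears. Indeed, $u_1=0$, and by Lemma \ref{integral} we have $\Phi_1(0,t)=\partial_\delta\Phi_0(0,t)=0$.

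By \eqref{coef}, \eqref{rem} and Lemma \ref{integral}, the $k$th coefficient and the remainder of order $k+1$ are estimated by the norms of $\omega_{K+1}e_\alpha$ and $f_{\alpha'}$ of index at most $A(k+1)$, where $A$ is an absolute constant. Each of the two norms enters at most linearly. By \eqref{bumps}, we get \eqref{reg} with $B=2AB_0$.
\end{proof}

\begin{proposition}\label{product}
For every integer $M\ge1$ there is a regular quantity $q$ such that, for small $\varepsilon$ and $\delta\le\varepsilon^B$,
\begin{equation}\label{approx}
|V(0,x_0)-q(\varepsilon,\delta)|\le
N\varepsilon^M\delta^{-d}\,\omega_{K+2}(x_0)\big(\|\varphi\|_{K+1}+|f|_0\big).
\end{equation}
The constant $N$ in \eqref{approx} does not depend on $x_0$, $\varphi$ or $f$.
\end{proposition}

\begin{proof}
Take disjoint closed intervals $\Sigma_1<\dots<\Sigma_M$ in $(0,T/2)$. For small $\varepsilon$ there are grid points $0<s_0<\dots<s_M\le T/2$ such that $(s_{j-1},s_j)$ contains the closed $\varepsilon$-neighborhood of $\Sigma_j$. Put $S_j:=S_{s_{j-1},s_j}$. Apply Proposition \ref{rank} to $\Sigma_j$ with $\nu=1/M$ and $\lambda=K+2-j/M$. Call the resulting objects $e^j_\alpha$, $f^j_\alpha$ and $F_j$. Then
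$$
\psi:=(S_1-F_1)\cdots(S_M-F_M)V(s_M)
$$
satisfies
$$
\|\psi\|_{K+2}\le N\varepsilon^M\|V(s_M)\|_{K+1}\le N\varepsilon^M\big(\|\varphi\|_{K+1}+|f|_0\big).
$$
By the Cauchy--Schwarz inequality for the first step, and Lemma \ref{energy},
$$
|S_{0,s_0}\psi(x_0)|\le N\delta^{-d/2}\omega_{K+2}(x_0)\|S_{h,s_0}\psi\|_{K+2}
\le N\delta^{-d}\omega_{K+2}(x_0)\|\psi\|_{K+2}.
$$

Now multiply out the product in $S_{0,s_0}\psi(x_0)$. Note that $S_{r,s}\cR f'(s)=\cR f'(r)$ if $r\le s$ and $f'$ vanishes before time $s$. Hence the term containing no $F_j$ equals $V(0,x_0)$. The term containing exactly $F_{j_1},\dots,F_{j_l}$, where $j_1<\dots<j_l$, equals
\begin{equation}\label{terms}
(-1)^l\sum_{\alpha_1,\dots,\alpha_l}\cR f^{j_1}_{\alpha_1}(0,x_0)\,
\Big[\prod_{i=1}^{l-1}\big(e^{j_i}_{\alpha_i},\cR f^{j_{i+1}}_{\alpha_{i+1}}\big)_n\Big]\,
\big(e^{j_l}_{\alpha_l},V\big)_n .
\end{equation}
This expression does not involve the points $s_j$, and it is regular by Lemma \ref{blocks}. We take for $-q$ the sum of the $2^M-1$ expressions \eqref{terms}.
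\end{proof}

We can now complete the proof of Theorem \ref{main}. Given $l$, choose $M\ge(B+1)(l+d)$ and take $q$ from Proposition \ref{product}. Then choose $k\ge M+C$, where $C$ is the constant in \eqref{reg} for this $q$. For $\delta\le r:=\varepsilon^{B+1}$ we get
$$
\Big|V(0,x_0)-\sum_{j=0}^kq_j(\varepsilon)\delta^j\Big|
\le N\varepsilon^M\delta^{-d}\le Nr^{l+d}\delta^{-d}.
$$
By Lemma \ref{rich}, $V(0,x_0)$ has an expansion to any order in powers of $\delta$, with no linear term if $\theta=\beta$.

If $g=0$, then $J_n=S_{0,T}\varphi(x_0)+\cR f(0,x_0)$. Any $f\in C_b^\infty$ is the sum of a function in $\cA$ and a function vanishing for $t\le T/2$. The first is covered by Proposition \ref{core}, since the terms $U_j$ are $O(\delta^m)$ at $(0,x_0)$ for every $m$. The second, together with $\varphi$, has just been treated.

For general $g$ the Markov property gives
$$
\bE g(\tau_n,Y_{\tau_n})1_{\tau_n\le T}
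=g(0,x_0)-S_{0,T}g(T)(x_0)+h^{-1}\cR(Pg-g)(0,x_0).
$$
By \eqref{taylor}, the last term equals $\sum_{j=1}^kh^{j-1}\cR L_{2j}g(0,x_0)+O(h^k)$. This reduces the matter to $g=0$. Thus $J_n$ has an expansion $c_0+c_1\delta+\dots$, with $c_1=0$ if $\theta=\beta$.

It remains to check that $c_0=J$, that is, $J_n\to J$. We have $\max_{T_n}|Y_t-X_t|\to0$ in probability. Since $|\sigma^*D\rho|=1$ on $\partial Q$, the process $\rho(t,X_t)$ almost surely takes negative values immediately after $\tau$. Also $\bP(\tau=T)=0$, because $X_T$ has a density. Therefore $\tau_n\wedge T\to\tau\wedge T$ and $1_{\tau_n>T}\to1_{\tau>T}$ in probability. This gives $J_n\to J$ for bounded continuous $\varphi$. Finally, the densities of $X_T$ and $Y_T$ are bounded by $Ne^{-|y-x_0|^2/N}$, uniformly in $n$ (see \cite[Ch.~IV]{LSU} for the diffusion and \cite[Theorem 2.1]{LM} for the Euler scheme). So the general case follows by approximating $\varphi$ in $L_1$ with this weight. The theorem is proved.

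\section{The case of the running maximum}\label{sec5}

Let $x_0^1=0$, which is no restriction, and let $\mathbf e$ be the first basis vector of $\bR^d$. We consider
$$
J^*:=\bE F\big(X_T,\max_{t\le T}X^1_t\big),\qquad
J_n^*:=\bE F(Y_T,Y^*),\quad Y^*:=\max_{t\in T_n}Y^1_t.
$$

\begin{assumption}\label{A4}
For $m\ge0$ we have
$$
F(y,m)=F(y,0)+\int_0^mG(\mu,y-\mu\mathbf e)\,d\mu,
$$
where $F(\cdot,0)$ and $G$ are Borel and $|F(y,0)|\le Ne^{K|y|}$. The function $G(\mu,y)$ is smooth in $y^1$ where $|y^1|<\kappa$, smooth in $\mu$ where $0\le\mu\le\kappa$, and smooth in $(\mu,y^1)$ where both conditions hold. It and each of these derivatives is bounded by $Ne^{K(|y|+\mu)}$ for some $N$.
\end{assumption}

For small $\kappa$ this covers the usual lookback payoffs in logarithmic variables, such as $(e^m-L)^+$, $e^m-e^{y^1}$, and $(Le^m-e^{y^1})^+$ with $0<L<1$. Minima are treated by reflection.

\begin{theorem}\label{max}
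Let Assumptions \ref{A1} and \ref{A4} hold, and let $Y$ be the Euler scheme or the diffusion itself. Then there are numbers $c_j^*$ such that for every $k\ge0$ and all $n\geq1$
$$
\Big|J_n^*-J^*-\sum_{j=1}^kc_j^*\delta^j\Big|\le N\delta^{k+1},\qquad
\Big|\sum_{j=0}^kb_jJ^*_{4^jn}-J^*\Big|\le N\delta^{k+1}.
$$
\end{theorem}

We obtain this result by integrating over the level $\mu$ of a barrier. The new difficulty is that the barrier comes arbitrarily close to the starting point.

Take $\theta=0$ and $Q=\{x^1<0\}$. The chain $Y-\mu\mathbf e$ starts at $x_\mu:=x_0-\mu\mathbf e$ and has the kernel $p(\delta,t,x+\mu\mathbf e,\xi)$. Let $\rho^\mu$ be the function $-\tanh x^1$, normalized for $\sigma(t,x+\mu\mathbf e)$ as explained after Assumption \ref{A2}. After decreasing $\kappa$, the results of Sections \ref{sec3} and \ref{sec4} apply with constants independent of $\mu$.

\begin{lemma}\label{param}
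Let $f\in\cA$ be independent of $\mu$. For the above kernels, and for their adjoints and weighted versions, the functions $u_j,U_j$ of Proposition \ref{core} are smooth in $\mu$. Estimate \eqref{coef} remains valid if derivatives in $\mu$ are counted in $|\cdot|_m$ like derivatives in $x$. For $0\le\mu\le\kappa$ the bounds of Lemma \ref{integral}, with $\psi=G(\mu,\cdot)$ in part (i), also hold for derivatives involving $\mu$.
\end{lemma}

\begin{proof}
The derivatives of the kernel and of $\rho^\mu$ in $\mu$ satisfy the same bounds as their derivatives in $x$. So \eqref{taylor}, \eqref{cell}, \eqref{div} and Lemma \ref{step} hold for the new norms, with the same proofs.

In Lemma \ref{PDE} the domain does not depend on $\mu$, and we use one extension operator for all $\mu$. Difference quotients show that $\partial_\mu u$ solves the same problem with the data $\partial_\mu F-(\partial_\mu L_2)u$ and $\partial_\mu G$. Since $\partial_\mu L_2$ is of second order, the Schauder estimate bounds $\partial_\mu u$ in the same H\"older space as $u$. By induction the estimate of Lemma \ref{PDE} holds for the new norms. Hence the proof of \eqref{coef} is unchanged.

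In Lemma \ref{integral} we use \eqref{tder} with $\mu$ in place of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
Fix $M$ and put $R:=|\log\varepsilon|$. For every $\lambda$ we have $P_t\omega_\lambda\le(1+Nh)\omega_\lambda$. By the maximal inequality for supermartingales, all exponential moments of $\max_{T_n}|Y_t|$ are bounded in $n$. Hence replacing $Y^*$ by $Y^*\wedge R$ changes $J_n^*$ by at most $N\varepsilon^M$. Furthermore,
\begin{equation}\label{levels}
\bE F(Y_T,Y^*\wedge R)=\bE F(Y_T,R)-\int_0^RV^\mu\,d\mu,
\end{equation}
where
$$
V^\mu:=\bE G(\mu,Y_T-\mu\mathbf e)1_{Y^*<\mu}.
$$

We apply Proposition \ref{product} with $f=0$. For the first term in \eqref{levels} we take $\rho\equiv1$ and $\varphi=F(\cdot,R)$. For $V^\mu$ we take the shifted chain and $\varphi=G(\mu,\cdot)$. The constants $K_m$ for these functions, and the factor $\omega_{K+2}(x_\mu)$, are bounded by constant multiples of a power of $1/\varepsilon$ that depends only on $K$. Since all expressions are linear in $\varphi$, we get
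\begin{equation}\label{final}
\Big|J_n^*-q+\int_0^Rq^\mu\,d\mu\Big|\le N\varepsilon^{M-C_0}\delta^{-d},
\end{equation}
with $C_0$ independent of $M$. Here $q$ is regular, and $-q^\mu$ is the sum of the expressions \eqref{terms} for the shifted chain. The functions $e^j_\alpha$ and $f^j_\alpha$ in them do not depend on $\mu$.

We claim that the integral in \eqref{final} is regular, for some $B$ depending only on $d$. Put $r(\mu):=\rho^\mu(0,x_\mu)$. Then $r(0)=0$, and $r'\ge1/N$ on some interval $[0,\mu_0]$ with $\mu_0\le\kappa$. For $\mu\in[\mu_0,R]$ the starting point stays away from the boundary. So $q^\mu$ is regular uniformly in $\mu$, and its integral over $[\mu_0,R]$ is regular.

Let $0<\mu\le\mu_0$. All factors in \eqref{terms} except the first are regular uniformly in $\mu$. By Lemma \ref{param}, their coefficients are smooth in $\mu$. By Proposition \ref{core}, the first factor equals
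$$
\sum_{j=0}^k\delta^j\Big(u_j(\mu;0,x_\mu)+U_j\big(\mu;0,x_\mu,r(\mu)/\delta\big)\Big),
$$
up to a remainder of the size allowed in \eqref{reg}. The terms with $u_j$ give regular contributions to the integral. The other terms give integrals
$$
\delta^j\int_0^{\mu_0}H\big(\mu,r(\mu)/\delta\big)\,d\mu,
$$
where $H$ does not depend on $\delta$ and, with $B'$ depending only on $d$,
$$
(1+z)^m|\partial_\mu^iH(\mu,z)|\le N\varepsilon^{-C-B'(j+m)},\qquad i\le m.
$$
Let $\mu(\cdot)$ be the inverse of $r(\cdot)$, and $\tilde H(s,z):=H(\mu(s),z)\mu'(s)$. The last integral equals
$$
\delta^{j+1}\int_0^{r(\mu_0)/\delta}\tilde H(\delta z,z)\,dz.
$$
Expand $\tilde H$ in its first argument at zero up to order $k-j$, and extend the resulting integrals to $[0,\infty)$. The error is at most $N\delta^{k+1}\varepsilon^{-C-B'(k+3)}$, and the coefficient of $\delta^k$ is at most $N\varepsilon^{-C-B'(k+3)}$. This proves the claim.

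As $M$ is arbitrary, \eqref{final} and Lemma \ref{rich} give an expansion of $J_n^*$, exactly as at the end of Section \ref{sec4}. To find its constant term, write
$$
J_n^*=\bE F(Y_T,0)+\int_0^\infty\bE G(\mu,Y_T-\mu\mathbf e)(1-1_{Y^*<\mu})\,d\mu.
$$
Theorem \ref{main} and dominated convergence show that $J_n^*\to J^*$. The second assertion follows as in Theorem \ref{acc}.
\end{proof}

\begin{remark}
The particular form of $Y$ was used only in Lemma \ref{kernels} (i) and to identify the constant terms. The expansions therefore exist for every Markov chain with an admissible kernel. An example is the Euler scheme
$$
Z_{t+h}=Z_t\big(1+bh+\sigma(w_{t+h}-w_t)\big)
$$
for the Black--Scholes equation, with constants $b$ and $\sigma>0$. For $\log Z$ take the probability kernel proportional to
$$
\chi(\delta\xi)\,e^{\delta\xi}\,\gamma\Big(\frac{e^{\delta\xi}-1-\delta^2b}{\delta\sigma}\Big),
$$
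where $0\le\chi\le1$. It is admissible, and the cutoff changes the law of the whole path by at most $Nne^{-n/N}$ in total variation. So the errors for up-and-out calls and partial lookback options in that model, the test cases of \cite{P}, also expand in powers of $\delta$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT} V. Bally and D. Talay, The law of the Euler scheme for stochastic differential equations I, Probab. Theory Related Fields 104 (1996), 43--60.

\bibitem{BA} F. Bernal and J. A. Acebr\'on, A comparison of higher-order weak numerical schemes for stopped stochastic differential equations, Commun. Comput. Phys. 20 (2016), 703--732.

\bibitem{Bo} A. A. Borovkov, New limit theorems in boundary problems for sums of independent terms, Sibirsk. Mat. Zh. 3 (1962), 645--694.

\bibitem{BGK1} M. Broadie, P. Glasserman and S. Kou, A continuity correction for discrete barrier options, Math. Finance 7 (1997), 325--349.

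\bibitem{BGK2} M. Broadie, P. Glasserman and S. Kou, Connecting discrete and continuous path-dependent options, Finance Stoch. 3 (1999), 55--82.

\bibitem{Ca} S. Campanato, Propriet\`a di una famiglia di spazi funzionali, Ann. Scuola Norm. Sup. Pisa 18 (1964), 137--160.

\bibitem{Ch} H. Chernoff, Sequential tests for the mean of a normal distribution IV, Ann. Math. Statist. 36 (1965), 55--68.

\bibitem{G} E. Gobet, Weak approximation of killed diffusion using Euler schemes, Stochastic Process. Appl. 87 (2000), 167--197.

\bibitem{GM1} E. Gobet and S. Menozzi, Exact approximation rate of killed hypoelliptic diffusions using the discrete Euler scheme, Stochastic Process. Appl. 112 (2004), 201--223.

\bibitem{GM2} E. Gobet and S. Menozzi, Stopped diffusion processes: boundary corrections and overshoot, Stochastic Process. Appl. 120 (2010), 130--162.

\bibitem{GK} I. Gy\"ongy and N. Krylov, An accelerated splitting-up method for parabolic equations, SIAM J. Math. Anal. 37 (2005), 1070--1097.

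\bibitem{HS} S. Howison and M. Steinberg, A matched asymptotic expansions approach to continuity corrections for discretely sampled options. Part 1: Barrier options, Appl. Math. Finance 14 (2007), 63--89.

\bibitem{JL} A. J. E. M. Janssen and J. S. H. van Leeuwaarden, Equidistant sampling for the maximum of a Brownian motion with drift on a finite horizon, Electron. Commun. Probab. 14 (2009), 143--150.

\bibitem{Ko} V. S. Korolyuk, Asymptotic analysis of distributions of maximum deviation on a lattice random walk, Theory Probab. Appl. 7 (1962).

\bibitem{Kr} M. G. Krein, Integral equations on a half-line with kernel depending upon the difference of the arguments, Uspekhi Mat. Nauk 13 (1958), no. 5, 3--120.

\bibitem{KS} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus I, in: Stochastic Analysis (Katata/Kyoto, 1982), North-Holland, 1984, 271--306.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., 1968.

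\bibitem{LM} V. Lemaire and S. Menozzi, On some non asymptotic bounds for the Euler scheme, Electron. J. Probab. 15 (2010), 1645--1681.

\bibitem{LP} V. Lemaire and G. Pag\`es, Multilevel Richardson--Romberg extrapolation, Bernoulli 23 (2017), 2643--2692.

\bibitem{MT} G. N. Milstein and M. V. Tretyakov, Stochastic Numerics for Mathematical Physics, 2nd ed., Springer, 2021.

\bibitem{Na} S. V. Nagaev, Asymptotic expansions for the distribution function of the maximum of a sum of independent identically distributed random quantities, Siberian Math. J. 11 (1970).

\bibitem{Nu} D. Nualart, The Malliavin Calculus and Related Topics, 2nd ed., Springer, 2006.

\bibitem{P} G. Pag\`es, Multi-step Richardson--Romberg extrapolation: remarks on variance control and complexity, Monte Carlo Methods Appl. 13 (2007), 37--70.

\bibitem{Se} R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, Proc. Amer. Math. Soc. 15 (1964), 625--626.

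\bibitem{Si} D. Siegmund, Corrected diffusion approximations in certain random walk problems, Adv. in Appl. Probab. 11 (1979), 701--719.

\bibitem{TT} D. Talay and L. Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, Stochastic Anal. Appl. 8 (1990), 483--509.

\bibitem{VL} M. I. Vishik and L. A. Lyusternik, Regular degeneration and boundary layer for linear differential equations with small parameter, Uspekhi Mat. Nauk 12 (1957), no. 5, 3--122.

\end{thebibliography}

\end{document}
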